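\documentclass[english,pra,aps,amssymb]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Quench into the 1D Mott insulator: Exact density and statistics of topological defects from the Kosterlitz-Thouless transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Kosterlitz-Thouless transition the Kibble-Zurek mechanism estimates a length scale, but not how many defects form or how they are distributed. We answer both questions in the scaling limit of a slow linear quench of the Bose-Hubbard chain from the superfluid to the Mott insulator. This limit is an interacting field theory whose gap grows exponentially, at a rate $\gamma\propto\tau_Q^{-1}\ln^3\tau_Q$. We show that the joint distribution of any number of defects is a product of two Pfaffians. The density is $\gamma/2\pi^2v$, where $v$ is the speed of sound. The cumulant generating function is a dilogarithm, the variance equals the mean, and the pair correlation function is rational. A second method confirms the density and extends it to the sine-Gordon model at every repulsive coupling. The results are exact in the field theory. They apply to the lattice through the usual renormalization group argument, with corrections estimated to be of order $1/\ln\tau_Q$.
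\end{abstract}

\maketitle

A continuous phase transition that is crossed in a finite time leaves topological defects behind \cite{Kibble}, and their density can be estimated from critical slowing down \cite{Zurek}. This Kibble-Zurek mechanism (KZM) assigns roughly one defect to each correlation length $\hat\xi$, evaluated when the evolution stops being adiabatic. The prefactor and the fluctuations require a solution of the dynamics. For the quantum Ising chain, which maps to free fermions, such a solution gives the density \cite{Dziarmaga05}, the counting statistics \cite{Cincio,delCampo} and the defect correlations \cite{Nowak,Rams}.

Dziarmaga and Zurek \cite{DZ} applied KZM to the Kosterlitz-Thouless (KT) transition of the Bose-Hubbard chain. Here the gap and the linear ramp are
\begin{equation}
\Delta=\Delta_0\exp(-a/\sqrt\epsilon),\qquad \epsilon=t/\tau_Q,
\label{gap}
\end{equation}
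with $\epsilon>0$ on the Mott side. They equated $\Delta^{-1}$ to the time distance from the critical point, as had been done for the classical XY model \cite{Jelic}. This gave $\hat\xi\propto\tau_Q/W^2(\sqrt{\tau_Q/\tau_0})$, where $W$ is the Lambert function and $\tau_0$ is a microscopic time. The local exponent therefore drifts only logarithmically towards one.

Later work studied such effective exponents in experiment \cite{Braun}, in simulations \cite{Gardas,Weiss} and in scaling theory \cite{Zuo}. Ramps of the sine-Gordon model have been treated by adiabatic perturbation theory, and exactly at its free points \cite{DeGrandi}. It is also known that couplings which follow the renormalization group (RG) flow in time preserve integrability \cite{Hoare,Komatsu}, and Bethe wave functions have been constructed for such models \cite{Pasnoori}. To our knowledge none of these works gives the amplitude of the defect density at a KT transition, or the defect statistics.

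Here we obtain both. We ramp from the superfluid to the Mott insulator. This reverses the ramp of Ref.~\cite{DZ} and is the direction in which stable defects form. They are kinks of the density field, which end up as doubly occupied and empty sites. Define
\begin{equation}
\gamma=\frac{\Lambda^3}{2a^2\tau_Q},\qquad
\Lambda=3W\!\left[\tfrac13(2a^2\Delta_0\tau_Q)^{1/3}\right]\simeq\ln(\Delta_0\tau_Q),
\label{gamma}
\end{equation}
and let $v$ be the speed of sound at the critical point ($\hbar=1$). For $\tau_Q\to\infty$, the density $n$, the number $N$ of defects in a long chain of length $L$, and the pair correlation $g_2$ at distance $x$ obey
\begin{align}
n&=\frac{\gamma}{2\pi^2v}=\frac{\Lambda^3}{4\pi^2a^2v\,\tau_Q},\label{density}\\
\ln\langle z^N\rangle&=-\frac{nL}{2}\,{\rm Li}_2(1-z^2),\label{fcs}\\
g_2&=1+\frac{32r^2}{(r^2+1)^2(r^2+9)}-\frac{16}{(r^2+4)^2},\qquad r=2\pi nx.\label{g2}
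\end{align}
All higher correlations are explicit Pfaffians.

The derivation has two inputs. The first is the RG description of the lattice model, which we use at the usual physical level of rigor. The second is the exact solution of the static sine-Gordon theory in the form given in Refs.~\cite{Lukyanov,JKM}. We state what we take from it and derive the rest.

\section*{Results}

{\bf Scaling limit of the quench.}
Consider
\begin{equation}
H=-J(t)\sum_l\left(b_{l+1}^\dag b_l+{\rm h.c.}\right)+\frac U2\sum_l n_l(n_l-1),\qquad J(t)=J_c(1-t/\tau_Q),
\end{equation}
at unit filling, starting in the superfluid ground state. At low energies it is described by the sine-Gordon model \cite{Giamarchi}
\begin{equation}
H=\frac{v}{2\pi}\int dx\left[K(\partial_x\vartheta)^2+K^{-1}(\partial_x\phi)^2\right]+V\int dx\,\cos2\phi .
\label{sG}
\end{equation}
The transition is at $K=2$. A kink changes $\phi$ by $\pm\pi$ and carries particle number $\pm1$.

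We define the freeze-out time $\hat t$ by the standard adiabaticity condition $\dot\Delta=\Delta^2$ \cite{RMP}. Put $\Lambda=a\sqrt{\tau_Q/\hat t}$ and $\gamma=\dot\Delta/\Delta|_{\hat t}=\Lambda/2\hat t$. The condition becomes $\Lambda^3e^\Lambda=2a^2\Delta_0\tau_Q$, which is Eq.~(\ref{gamma}). With $t=\hat t+s/\gamma$,
\begin{equation}
\ln\frac{\Delta}{\gamma}=\Lambda\left[1-\left(1+\frac{2s}{\Lambda}\right)^{-1/2}\right]=s-\frac{3s^2}{2\Lambda}+\dots
\label{expo}
\end{equation}
For large $\Lambda$ the gap thus grows exponentially through the whole interval in which it is comparable to $\gamma$.

To identify the theory that has this gap, use the KT flow $dy_\parallel/d\ell=y_\perp^2$, $dy_\perp/d\ell=y_\parallel y_\perp$, where $y_\parallel\propto2-K$ and $y_\perp\propto V$. At an energy $E=\Delta_0e^{-\ell}\ll\Delta_0$ the solution that reproduces Eq.~(\ref{gap}) is
\begin{equation}
y_\parallel=-\mu\cot\mu\ell,\qquad y_\perp=\frac{\mu}{\sin\mu\ell},\qquad \mu=\frac{\pi\sqrt\epsilon}{a}.
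\label{flow}
\end{equation}
Let $\lambda=\pi/\mu-\ell=\ln(E/\Delta)$. Near $\hat t$ we have $\mu\simeq\pi/\Lambda$, and for $\lambda\ll\Lambda$,
\begin{equation}
y_\perp\simeq1/\lambda,\qquad y_\perp-y_\parallel=\mu\tan(\mu\lambda/2)=O(\lambda/\Lambda^2).
\end{equation}
The theory therefore approaches the separatrix $y_\parallel=y_\perp$. This is the massive sector of the SU(2) Thirring model. It is asymptotically free, and its only particles are the kink and the antikink.

The earlier and later parts of the ramp do not matter at leading order. Before freeze-out, Eq.~(\ref{flow}) at $E=\gamma$ is smooth through $t=0$. The couplings change at a rate of order $\gamma/s^2$ for $1\ll-s\lesssim\Lambda$. Modes with frequencies of order $\gamma$ therefore arrive in their ground state, and only modes of much lower frequency are disturbed. Simulations also find little excitation before the Mott phase is entered \cite{Gardas}.

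After freeze-out a kink has momentum of order $\gamma/v$ and speed of order $v\gamma/\Delta$. Its remaining displacement is of order $(v/\gamma)e^{-s}+v\gamma\tau_Q/\Delta_0$, much less than the spacing $v/\gamma$ between kinks. The kinks come to rest and cannot meet to annihilate.

The scaling limit is thus the SU(2) Thirring model with kink mass $\gamma e^{\gamma t}$, started at $t=-\infty$ in the massless ground state. From now on $t$ is measured from $\hat t$, and $v=1$. The largest neglected term is the second one in Eq.~(\ref{expo}), so we expect relative corrections of order $1/\Lambda$.

\medskip
{\bf The quench as a state of the static theory.}
Introduce the coordinates
\begin{equation}
X^\pm=T\pm X=\gamma^{-1}e^{\gamma(t\pm x)},\qquad dT^2-dX^2=e^{2\gamma t}(dt^2-dx^2).
\end{equation}
They map the $(t,x)$ plane onto the interior of the future light cone, the Milne universe. This map is classical for free fields \cite{BD} and has been used for other quenches \cite{Mitra}.

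Take the static theory with kink mass $\gamma$ and cutoff $E$ in the $(T,X)$ plane. Its massless part is conformally invariant. In the coordinates $(t,x)$ it is therefore the same theory with mass $\gamma e^{\gamma t}$ and cutoff $Ee^{\gamma t}$. Lowering the cutoff to a constant makes the couplings run in time along the RG trajectory, as they do in our quench. Terms with time derivatives of the couplings survive the continuum limit only if they multiply operators of dimension at most one. These are the identity, $\partial_x\phi$ and $\partial_x\vartheta$, none of which affects the bulk dynamics. The quench is thus ordinary time evolution in the static theory.

We next identify the initial state. As $t\to-\infty$, lines of constant $t$ approach the two null rays that bound the cone, and the interaction dies out. On the ray $X^-=0$ a shift of $t$ is a dilation of $X^+$. Up to a constant, the Hamiltonian of the left movers is then $\gamma\int_0^\infty dX^+X^+T_{++}$, with $T_{++}$ the null component of the stress tensor. This ray is the future horizon of the wedge $X>|T|$. By conservation of the boost current, the integral equals the boost generator of the right half-line,
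\begin{equation}
D=\int_0^\infty dX\,X\,T_{00}(X)\Big|_{T=0}.
\end{equation}
The right movers are related in the same way to the left half-line. The superfluid ground state is therefore $\Omega=|0\rangle\otimes|0\rangle$, where $|0\rangle$ is the ground state of $D$. We set its eigenvalue to zero.

At late times a particle of rapidity $\theta$ has $X/T\to\tanh\theta$. In the laboratory it comes to rest at
\begin{equation}
x=v\theta/\gamma .
\label{position}
\end{equation}
So the distribution of defect positions is the distribution of rapidities in $\Omega$.

That distribution can be found by angular quantization \cite{Lukyanov,JM}. In this formalism, states of the whole line are operators on the space of a half-line, with the trace as inner product. The massive vacuum is $e^{-\pi D}$. The state of $N$ kinks with charges $a_j=\pm$ is
\begin{equation}
Z_{a_N}(\theta_N)\cdots Z_{a_1}(\theta_1)\,e^{-\pi D},\qquad Z_a(\theta)=e^{-i\theta D}Z_a(0)e^{i\theta D}.
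\label{states}
\end{equation}
The $Z_a$ are Zamolodchikov-Faddeev operators, and completeness holds with the measure $\frac1{N!}\prod_jd\theta_j/2\pi$. Our state is $\Omega=|0\rangle\langle0|$. Relative to the amplitude for no defects, its amplitudes are
\begin{equation}
\Psi_N(\theta_1,\dots,\theta_N)_{a_1\dots a_N}=\langle0|Z_{a_N}(\theta_N)\cdots Z_{a_1}(\theta_1)|0\rangle,\qquad N\ {\rm even}.
\end{equation}
The statistical weight of a set of defect positions is $w_N=\sum_{a_1\dots a_N}|\Psi_N|^2$. It is the same for incoming and outgoing particles, because scattering only rotates the charge indices.

\medskip
{\bf Joint distribution of the defects.}
Write $\theta_{ij}=\theta_i-\theta_j$ and $u=i\theta/2\pi$. Let $P_0$ be the orthogonal projector on $C=|{+-}\rangle+|{-+}\rangle$, and let $P_1=1-P_0$. The kink S-matrix is
\begin{equation}
\check S(\theta)=S_0(\theta)\left[P_1+\frac{i\pi+\theta}{i\pi-\theta}P_0\right],\qquad
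S_0(\theta)=\frac{\Gamma(u)\,\Gamma(\frac12-u)}{\Gamma(-u)\,\Gamma(\frac12+u)} .
\end{equation}
The vectors $\Psi_N$ are meromorphic and regular at real arguments, with $\Psi_0=1$. They have the following properties.
\begin{enumerate}
\item[(i)] $\Psi_N(\dots,\theta_{j+1},\theta_j,\dots)=\check S_j(\theta_{j,j+1})\,\Psi_N(\dots,\theta_j,\theta_{j+1},\dots)$, where $\check S_j$ acts on indices $j$ and $j+1$.
\item[(ii)] As $\theta_{12}\to-i\pi$,
\[
\Psi_N=\frac{i\,C\otimes\Psi_{N-2}(\theta_3,\dots,\theta_N)}{\theta_{12}+i\pi}+O(1).
\]
\item[(iii)] Let all other rapidities $\theta_j$ be real and distinct. In its first argument, $\Psi_N$ is analytic in the lower half-plane except for simple poles at $\theta_j-i\pi$. In its last argument, it is analytic in the upper half-plane except for simple poles at $\theta_j+i\pi$. In both cases it is bounded at infinity.
\end{enumerate}
Properties (i) and (ii) are Eqs.~(3.1) and (3.2) of Ref.~\cite{Lukyanov}. Property (iii) is the $N$-point form of the conditions imposed there on the vacuum, and it reflects $D\geq0$. Boundedness can also be read off from the free-field realization in Sec.~5 of that paper. There $\Psi_N$ is $\prod_{i<j}\Gamma(\frac12+u_{ij})/\Gamma(u_{ij})$ times $N/2$ contour integrals of a rational function. Every residue is $O(\theta_1^{-N/2})$, so $\Psi_N=O(|\theta_1|^{-1/2})$, and likewise for the last argument.

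We now prove that (i)--(iii) imply
\begin{equation}
w_N=\Pf\left[A(\theta_{ij})\right]\,\Pf\left[B(\theta_{ij})\right],\qquad
A(\theta)=\tanh\frac\theta2,\qquad B(\theta)=\frac{\theta}{\theta^2+\pi^2}.
\label{pfaffian}
\end{equation}
Schur's identity gives $\Pf[A(\theta_{ij})]=\prod_{i<j}\tanh(\theta_{ij}/2)$. We therefore have to show that
\begin{equation}
F_N=w_N\Big/\prod_{i<j}\tanh\frac{\theta_{ij}}2
\end{equation}
equals $\Pf[B(\theta_{ij})]$. We use induction on $N$, starting from $F_0=1$.

{\it Step 1: real rapidities.} The matrix $\check S$ is unitary on the real axis, so $w_N$ is symmetric by (i). Since $\check S(0)=-1$, $\Psi_N$ vanishes when adjacent rapidities coincide. Hence $w_N$ vanishes to second order at $\theta_i=\theta_j$. It follows that $F_N$ is real, antisymmetric and regular for real arguments.

{\it Step 2: continuation in $\theta_1$.} Fix real, distinct $\theta_2,\dots,\theta_N$. Write $f^\#(\theta_1)=\overline{f(\bar\theta_1)}$, and let a dot denote the bilinear product of vectors. Moving $\theta_1$ to the last place with (i) gives, for real $\theta_1$,
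\begin{equation}
w_N=\Psi_N^\#(\theta_2,\dots,\theta_N,\theta_1)\cdot\check S_{N-1}(\theta_{1N})\cdots\check S_1(\theta_{12})\,\Psi_N(\theta_1,\dots,\theta_N).
\end{equation}
By (iii), both vectors continue to ${\rm Im}\,\theta_1<0$, with poles only at $\theta_j-i\pi$. The reflection formula for $\Gamma$ gives
\begin{equation}
\frac{S_0(\theta)}{\tanh(\theta/2)}=\frac{\Gamma(u)\,\Gamma(1+u)}{i\,\Gamma(\frac12+u)^2}.
\end{equation}
This is analytic for ${\rm Im}\,\theta<0$ and bounded at infinity, and so is $(i\pi+\theta)/(i\pi-\theta)$. Each of the $N-1$ factors $\check S$ thus absorbs one of the $N-1$ hyperbolic tangents that contain $\theta_1$. Consequently $F_N$ is meromorphic in the closed lower half-plane and bounded at infinity. By Step 1, its only poles there are at $\theta_j-i\pi$.

{\it Step 3: residues.} Let $\delta=\theta_{12}+i\pi\to0$. Exchanging only the first two rapidities, we have
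\begin{equation}
w_N=\Psi_N^\#(\theta_2,\theta_1,\theta_3,\dots)\cdot\check S_1(\theta_{12})\,\Psi_N(\theta_1,\theta_2,\theta_3,\dots).
\end{equation}
By (ii), the singular parts of the two vectors are $iC\otimes\overline{\Psi}_{N-2}/\delta$ and $iC\otimes\Psi_{N-2}/\delta$. In the $P_1$ channel both vectors are regular and $S_0$ has a simple pole, so this channel contributes $O(1/\delta)$. In the $P_0$ channel the eigenvalue of $\check S$ is
\begin{equation}
\frac{\Gamma(u)\,\Gamma(\frac32-u)}{\Gamma(-u)\,\Gamma(\frac32+u)}\;\longrightarrow\;-\frac12\qquad(u\to\tfrac12).
\end{equation}
Since $C\cdot C=2$, we obtain $w_N=w_{N-2}/\delta^2+O(1/\delta)$. At the same point $\tanh(\theta_{12}/2)\simeq2/\delta$, and $\tanh(\theta_{1j}/2)\tanh(\theta_{2j}/2)\to1$ for $j>2$. Therefore
\begin{equation}
F_N=\frac{F_{N-2}(\theta_3,\dots,\theta_N)}{2\delta}+O(1).
\end{equation}
By antisymmetry, the residue at $\theta_j-i\pi$ is $\frac12(-1)^jF_{N-2}$, with $\theta_1$ and $\theta_j$ omitted from the arguments.

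{\it Step 4: Liouville's theorem.} Because $F_N$ is real on the real axis, it extends to the upper half-plane by reflection. It has the same residues at $\theta_j+i\pi$. Now $B(\theta)=\frac12[(\theta+i\pi)^{-1}+(\theta-i\pi)^{-1}]$, so
\begin{equation}
F_N-\sum_{j=2}^N(-1)^jB(\theta_{1j})\,F_{N-2}(\theta_2,\dots,\theta_{j-1},\theta_{j+1},\dots,\theta_N)
\end{equation}
is entire and bounded in $\theta_1$, and hence independent of it. By the induction hypothesis, the sum is the expansion of $\Pf[B(\theta_{ij})]$ along its first row. Both terms are then antisymmetric, so their difference vanishes at $\theta_1=\theta_2$, and therefore identically. This proves Eq.~(\ref{pfaffian}).

\medskip
{\bf Counting statistics and correlations.}
Products of two Pfaffians can be summed with the minor summation formula \cite{Stembridge,Rains}. For antisymmetric matrices it reads $\sum_I\Pf A_I\Pf B_I=\det(1-AB)^{1/2}$, where $I$ runs over subsets of indices of even size. For a weight $z(\theta)$ per defect, it gives
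\begin{equation}
\Xi[z]=\sum_N\frac1{N!}\int w_N\prod_jz(\theta_j)\frac{d\theta_j}{2\pi}=\det(1-zAzB)^{1/2}.
\label{Xi}
\end{equation}
Here $A$ and $B$ are convolution operators with measure $d\theta/2\pi$. Their eigenvalues on $e^{i\omega\theta}$ are
\begin{equation}
\hat A=\frac{-i}{\sinh\pi\omega},\qquad \hat B=-\frac i2\sgn(\omega)\,e^{-\pi|\omega|},\qquad
-\hat A\hat B=\frac1{e^{2\pi|\omega|}-1}.
\end{equation}

By Eq.~(\ref{position}), a chain of length $L$ spans a rapidity interval $Y=\gamma L/v$. We take the thermodynamic limit in the usual way, by making the kernels antiperiodic on this interval and dropping boundary terms. Then $\omega\in(2\pi/Y)(\mathbb Z+\frac12)$, and for constant $z$ and large $Y$,
\begin{equation}
\ln\langle z^N\rangle=\ln\frac{\Xi[z]}{\Xi[1]}
=Y\int_0^\infty\frac{d\omega}{2\pi}\ln\left[1+(z^2-1)e^{-2\pi\omega}\right]
=-\frac{Y}{4\pi^2}{\rm Li}_2(1-z^2).
\label{fcs2}
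\end{equation}
The derivative at $z=1$ gives the density per unit rapidity, $\rho=1/2\pi^2$. This establishes Eqs.~(\ref{density}) and (\ref{fcs}).

With $z=e^\chi$ we find $\partial_\chi\ln\langle z^N\rangle=nL\cdot2\chi/(1-e^{-2\chi})$. This is a generating function of Bernoulli numbers, and the cumulants of $N$ are in the ratios
\begin{equation}
\kappa_1:\kappa_2:\kappa_3:\kappa_4:\kappa_5=1:1:\tfrac23:0:-\tfrac8{15}.
\label{cumulants}
\end{equation}
Setting $z=0$ gives the probability of no defects,
\begin{equation}
P_{N=0}=\exp(-\gamma L/24v),
\label{P0}
\end{equation}
up to a subexponential factor. The Hamiltonian is real. By time reversal, Eq.~(\ref{P0}) is therefore also the probability that the Mott-to-superfluid ramp of Ref.~\cite{DZ} ends in the ground state.

Equation (\ref{P0}) provides a first check. It is the squared overlap of $\Omega$ with the massive vacuum, that is, the largest eigenvalue of the reduced density matrix of a half-line. For mass $M$, cutoff $E$ and central charge $c$, this eigenvalue is known to be $\exp[-\frac{c}{12}\ln(E/M)]$ to leading order in the exponent \cite{Peschel,Orus}. The available rapidities span $Y=2\ln(E/M)$, so it equals $e^{-cY/24}$. This agrees with Eq.~(\ref{P0}) for $c=1$, although the central charge was not used above.

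To find the correlations, write Eq.~(\ref{Xi}) as $\det(1+zQ_0)^{1/2}$ with $Q_0=\left(\begin{smallmatrix}0&A\\B&0\end{smallmatrix}\right)$. Then
\begin{equation}
\Big\langle\prod_j[1+f(\theta_j)]\Big\rangle=\det(1+fQ)^{1/2},\qquad
Q=\frac{Q_0}{1+Q_0}=\frac1{1-AB}\begin{pmatrix}-AB&A\\B&-AB\end{pmatrix}.
\label{Q}
\end{equation}
Since $(1-\hat A\hat B)^{-1}=1-e^{-2\pi|\omega|}$, the inverse Fourier transforms are elementary:
\begin{equation}
Q_{11}=Q_{22}=\frac{4\pi}{\theta^2+4\pi^2},\qquad
Q_{12}=\frac{4\theta}{\theta^2+\pi^2},\qquad
Q_{21}=\frac{8\pi^2\theta}{(\theta^2+\pi^2)(\theta^2+9\pi^2)} .
\end{equation}
Expanding Eq.~(\ref{Q}) in $f$ gives the $k$-point density as a $2k\times2k$ Pfaffian,
\begin{equation}
\rho_k(\theta_1,\dots,\theta_k)=\frac1{(2\pi)^k}\Pf\left[\begin{pmatrix}Q_{21}&Q_{11}\\-Q_{11}&-Q_{12}\end{pmatrix}(\theta_{ij})\right]_{i,j=1}^k .
\end{equation}
For $k=2$ this yields $g_2=\rho_2/\rho^2=1+\pi^2(Q_{12}Q_{21}-Q_{11}^2)$. With $r=\theta/\pi=2\pi nx$, that is Eq.~(\ref{g2}). The defects repel at short distances, where $g_2\propto r^2$, and bunch at long distances, where $g_2\simeq1+16/r^4$.

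\medskip
{\bf Defect density at every repulsive coupling.}
A second method works directly in infinite volume and does not need SU(2) symmetry. Fix $1\leq K<2$ in Eq.~(\ref{sG}) and let $V\propto e^{(2-K)\gamma t}$, so that the kink mass again grows as $e^{\gamma t}$. The map to the state $\Omega$ is unchanged. We show that
\begin{equation}
n=\frac{\gamma}{2\pi^2v}\,\eta\left[2\psi(1)-\psi(\eta)-\psi(1-\eta)\right],\qquad \eta=1-\frac K2,
\label{general}
\end{equation}
where $\psi$ is the digamma function.

Put $p=K/(2-K)=\eta^{-1}-1$, which is called $\xi$ in Refs.~\cite{Lukyanov,JKM}. The half-line space carries a second family of operators $Z'_b(\alpha)$, which transform under $D$ as in Eq.~(\ref{states}). According to Eqs.~(2.27), (2.35), (2.36) and (2.39) of Ref.~\cite{JKM},
\begin{equation}
Z'_b(\alpha)Z_a(\theta)=ab\,e^{i\gd(\alpha-\theta)}Z_a(\theta)Z'_b(\alpha),\qquad
Z'_a(\alpha)Z'_b(\alpha+i\pi)\propto\delta_{a+b,0},
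\end{equation}
and two $Z'$ are exchanged by $\check R(\alpha)=-\check S(-\alpha)$. Here $\check S$ is the sine-Gordon S-matrix with $p$ replaced by $p+1$. The function $\gd$ is defined by $e^{i\gd x}=\tan(\frac\pi4+\frac{ix}2)$, so that $\gd'x=\sech x$. Since $\check R(-i\pi)=2P_0$, the sum $\sum_bZ'_b(\alpha+i\pi)Z'_{-b}(\alpha)$ is also a constant.

Following Ref.~\cite{JM}, define a transfer matrix acting on states $f$ by
\begin{equation}
\mathcal T(\alpha)f=\sum_bZ'_b(\alpha)\,f\,Z'_{-b}(\alpha).
\end{equation}
Apply it to the state (\ref{states}), move the left operator through the $Z$'s, and use $e^{-\pi D}Z'(\alpha)=Z'(\alpha-i\pi)e^{-\pi D}$. For even $N$ the state is an eigenvector, with eigenvalue proportional to $\prod_ja_je^{i\gd(\alpha-\theta_j)}$. Shifting $\alpha$ by $i\pi$ inverts this product.

The state $|0\rangle$ is invariant under charge conjugation, so $\langle0|Z'_a(\alpha_2)Z'_b(\alpha_1)|0\rangle=\delta_{a+b,0}\,G(\alpha_1-\alpha_2)$ for some function $G$. The expectation value of $\mathcal T(i\pi)\mathcal T(\alpha)$ in $\Omega=|0\rangle\langle0|$ factorizes into two such functions. Normalizing at $\alpha=0$, we obtain
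\begin{equation}
\Big\langle\prod_je^{i[\gd(\alpha-\theta_j)+\gd\theta_j]}\Big\rangle=\frac{G(\alpha-i\pi)\,G(i\pi-\alpha)}{G(-i\pi)\,G(i\pi)} .
\label{identity}
\end{equation}

It remains to find $G$. The eigenvalue of $\check S$ on $C$ is the kink-kink amplitude times $\sinh\frac{i\pi+\theta}{2p}/\sinh\frac{i\pi-\theta}{2p}$. With the standard integral form of that amplitude \cite{ZZ} and $p\to p+1$, the exchange relation reads
\begin{align}
\frac{G(-\alpha)}{G(\alpha)}&=\exp\left[2i\int_0^\infty\frac{d\omega}{\omega}\,\sigma(\omega)\sin\omega\alpha\right],\\
\sigma(\omega)&=\frac{\sinh\pi p\omega}{\sinh\pi(p+1)\omega}-\frac{\sinh\frac{\pi p\omega}2}{2\sinh\frac{\pi(p+1)\omega}2\cosh\frac{\pi\omega}2}
=\frac{\sinh\frac{\pi p\omega}2\cosh\frac{\pi(p-1)\omega}2}{\sinh\pi(p+1)\omega\,\cosh\frac{\pi\omega}2}.
\end{align}
As in (iii), $G$ is analytic and bounded in the lower half-plane, now without poles. One solution is
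\begin{equation}
G(\alpha)=\exp\int_0^\infty\frac{d\omega}\omega\,\sigma(\omega)\left(e^{-i\omega\alpha}-1\right),
\end{equation}
which converges for ${\rm Im}\,\alpha<2\pi$. Any other solution divided by this one is even, and hence entire. The ratio grows at most as $|\alpha|^{\sigma(0)}$ with $\sigma(0)\leq\frac12$, so it is constant.

To first order in $\alpha$, the left side of Eq.~(\ref{identity}) is $1+i\alpha\langle\sum_j\sech\theta_j\rangle=1+i\alpha\pi\rho$. Therefore
\begin{equation}
\pi\rho=2\int_0^\infty d\omega\,\sigma(\omega)\sinh\pi\omega
=\frac\eta\pi\int_0^\infty dy\,\frac{\cosh(1-\eta)y+\cosh\eta y-\cosh(1-2\eta)y-1}{\sinh y}.
\end{equation}
Now use
\begin{equation}
\int_0^\infty dy\,\frac{\cosh by-1}{\sinh y}=\psi(\tfrac12)-\tfrac12\psi(\tfrac{1+b}2)-\tfrac12\psi(\tfrac{1-b}2)
\end{equation}
and the duplication formula for $\psi$. The result is Eq.~(\ref{general}).

This formula allows three further checks. First, at $K=1$ the kinks are free Dirac fermions, and each momentum is a two-level system $k\sigma^z+\gamma e^{\gamma t}\sigma^x$. Its excitation probability is $1/(e^{2\pi|k|/\gamma}+1)$ \cite{Demkov}, and each excitation is a kink-antikink pair. Integrating over $k$ gives $n=\gamma\ln2/\pi^2$, as does Eq.~(\ref{general}) at $\eta=\frac12$. This tests the identification of $\Omega$ against a direct solution of the Schr\"odinger equation.

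Second, for $K\to2$, Eq.~(\ref{general}) becomes $n=(\gamma/2\pi^2v)[1+2\zeta(3)\eta^3+\dots]$. This reproduces Eq.~(\ref{density}) without Pfaffians or boundary conditions.

Third, we can test the pair correlation. At $K=2$ we have $G\propto\Gamma(1+u)/\Gamma(\frac32+u)$ with $u=i\alpha/2\pi$. The right side of Eq.~(\ref{identity}) is then $(1+2u)\tan(\pi u)/[\pi u(1+u)]$. Its second order gives
\begin{equation}
{\rm Var}\sum_j\sech\theta_j=\rho\left(\frac{\pi^2}3-\frac32\right).
\label{var}
\end{equation}
On the other hand, Eq.~(\ref{g2}) has the structure factor
\begin{equation}
\rho\left[1+(\tfrac54-q)e^{-q}-(\tfrac12+q)e^{-2q}-\tfrac34e^{-3q}\right],\qquad q=\pi|\omega| .
\end{equation}
The same variance is the integral of this function against $\sech^2(q/2)$ over $q>0$. With $y=e^{-q}$ it becomes $\rho\int_0^1dy\,[4-3y+4y\ln y/(1+y)]$, which equals Eq.~(\ref{var}).

\section*{Discussion}

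The solution supports the central point of Ref.~\cite{DZ}, that the asymptotic exponents of a KT transition are a poor guide to any realistic quench. It also shows that the length $\hat\xi=v/\Delta$ defined there is not the distance between defects. We find $n\hat\xi\simeq\Lambda/4\pi^2$, because the gap changes by a factor $e$ in a time $1/\gamma$ that is much shorter than $\hat t$. The local exponent $-d\ln n/d\ln\tau_Q$ is accordingly $1-3/\Lambda$ to first order, rather than $1-2/\Lambda$. The scale $\gamma$ itself follows from the adiabaticity condition alone. What requires the solution is the amplitude $1/2\pi^2$ and the distribution of the defects.

That distribution is specific to the KT point. The ratio of variance to mean is $1$, compared with $2-\sqrt2$ for kinks after a linear quench of the Ising chain \cite{Cincio}, and $1/\ln2$ for the exponential quench at $K=1$. The statistics is nevertheless not Poissonian, as Eq.~(\ref{cumulants}) shows. Equation (\ref{fcs2}) has the form of independent pair creation with probabilities $e^{-2\pi\omega}$, even though the kinks interact strongly. This simplicity appears only after the sum over their charges.

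The cumulant ratios and the function $g_2(2\pi nx)$ contain none of the parameters $a$, $\Delta_0$ and $v$. They can be measured by ramping to $J=0$ and imaging the sites whose occupation differs from one. The chain must be long compared with $v/\gamma$, and its initial temperature must be low compared with $\gamma$. The tail of $g_2$ should be trusted only for $x\ll v\hat t$.

The main limitation is the logarithmic approach to the scaling limit. We have estimated the corrections of order $1/\Lambda$ but not computed them, and at presently accessible quench times they need not be small. Equation (\ref{general}) is free of this logarithm. It applies to a Bose gas in a shallow commensurate lattice \cite{Haller} whose depth is raised exponentially in time, and may offer the more direct test.

\end{document}
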